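\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\DeclareMathOperator{\alf}{alph}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\ini}{ini}
\newcommand{\w}[1]{\mathbf{#1}}
\newcommand{\R}[1]{\mathrel{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Cross varieties of aperiodic semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cross varieties are the finitely based, finitely generated varieties with a finite subvariety lattice. Gusev has characterized those of aperiodic monoids by 22 forbidden subvarieties. We prove that no finite list does this for aperiodic semigroups: infinitely many almost Cross varieties satisfy $xy\approx xy^2$. In fact, given finitely many non-Cross varieties, some finite aperiodic semigroup generates a variety that excludes them all and has continuum many subvarieties. On the other hand, once a three-element semigroup and its dual are excluded, exactly two almost Cross aperiodic varieties remain. For this we extend the Biryukov--Fennemore--Gerhard theorem: every variety of nilpotent extensions of bands is finitely based, and is Cross unless it contains all bands.
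\end{abstract}

\maketitle

\section{Introduction}

A variety of algebras with only finitely many subvarieties is \textit{small}. A small variety that has a finite identity basis and a finite generator is \textit{Cross}. The basic examples are the varieties generated by finite groups~\cite{OP}. Minimal non-Cross varieties are called \textit{almost Cross}. By Zorn's lemma every non-Cross variety contains one, so a list of the almost Cross varieties in a class describes the Cross varieties of that class.

There are infinitely many almost Cross varieties of groups~\cite{KN}. For semigroups and monoids it is therefore natural to look for a finite list in the \textit{aperiodic} case, where all subgroups are trivial. For monoids such a list exists. It has 14 members in the $J$-trivial case~\cite{GLZ}, and Gusev~\cite{Gusev} has recently shown that it has 22 members in general.

The problem for semigroups is older. The question of describing small semigroup varieties goes back to Evans~\cite{Evans}; see the survey~\cite{SVV}, and~\cite{AACLR} for the case of a finite generator. Varieties of \textit{bands}, that is, of idempotent semigroups, were described by Biryukov~\cite{Biryukov}, Fennemore~\cite{Fennemore} and Gerhard~\cite{Gerhard70}, and all the proper ones are Cross. Gerhard~\cite{Gerhard77} went on to describe the varieties satisfying $xy\approx(xy)^2$. M.~Sapir~\cite{Sapir91} studied Cross semigroup varieties in the presence of groups. Ka\v{d}ourek~\cite{Kadourek} found uncountably many varieties satisfying $x^2y\approx xy$.

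In this paper we show that the aperiodic problem has no finite answer. For every proper variety $\mathbf A$ of bands, we construct a finite semigroup satisfying $xy\approx xy^2$ whose variety has continuum many subvarieties, although each subvariety whose bands lie in $\mathbf A$ is Cross. Hence there are infinitely many almost Cross varieties of aperiodic semigroups. It also follows that no finite list of forbidden subvarieties characterizes smallness, either chain condition, or countability of the subvariety lattice, even for finite aperiodic semigroups.

We also solve the problem completely for the aperiodic varieties that contain neither a certain three-element semigroup $P$ nor its dual. Here two forbidden subvarieties suffice. The main step is to prove, for every $k$, that all varieties satisfying $x_1\cdots x_k\approx(x_1\cdots x_k)^2$ are finitely based, and that those not containing all bands are Cross. The works quoted above treat $k=1$ and $k=2$.

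We do not list all almost Cross aperiodic varieties, and the infinitely many that we obtain come from Zorn's lemma. Nor do we settle whether it is decidable that a finite aperiodic semigroup generates a Cross variety.

Section~\ref{sec: prelim} fixes notation and collects known facts. Section~\ref{sec: Cross} proves that two families of varieties are Cross, and Section~\ref{sec: non-Cross} constructs the finite semigroups. The main theorems are stated and deduced in Section~\ref{sec: main}.

\section{Preliminaries}
\label{sec: prelim}

\subsection{Words and identities}

All varieties are varieties of semigroups. Words belong to the free monoid $\mathscr X^\ast$ over a countably infinite alphabet and are printed in bold. The empty word is $1$, and $\mathscr X^+$ is the set of non-empty words. A \textit{substitution} replaces letters by non-empty words. We write $\alf(\w u)$ for the set of letters of $\w u$, and $\ini(\w u)$ for the word that lists them in the order of their first occurrences. A letter is \textit{new} if it occurs in none of the words under discussion. Words $\w p,\w q$ \textit{share a full prefix} if they have a common prefix containing all letters of $\w{pq}$. Sharing a full suffix is defined dually.

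For a variety $\mathbf U$, let $\mathbf U^{[n]}$ be the variety defined by the identities of $\mathbf U$ in at most $n$ letters.

\begin{lemma}
\label{L: Cross}
Let $\mathbf V$ be a locally finite variety. Then $\mathbf V^{[n]}$ is finitely based for every $n$. If there is $n$ such that $\mathbf U=\mathbf U^{[n]}$ for all $\mathbf U\subseteq\mathbf V$, then $\mathbf V$ is Cross.
\end{lemma}

\begin{proof}
The $n$-letter identities of $\mathbf U\subseteq\mathbf V$ are given by a congruence on the finite free semigroup of rank $n$ in $\mathbf V$, and they follow from a finite presentation of the quotient. So there are finitely many varieties $\mathbf U^{[n]}$, and all are finitely based. A locally finite small variety is finitely generated~\cite[Lemma~2.1]{JL}.
\end{proof}

\subsection{Varieties of bands}

Let $\mathbf B$ be the variety of all bands. We write $\w u\sim\w v$ if $\w u\approx\w v$ holds in $\mathbf B$ or both words are empty. Let $\ell(\w u)$ and $r(\w u)$ be the longest prefix and the longest suffix of $\w u$ that miss a letter of $\w u$.

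\begin{lemma}[\cite{GR}]
\label{L: GR}
The variety $\mathbf B$ is locally finite, and the following hold.
\begin{itemize}
\item[(i)] If $\alf(\w v)\subseteq\alf(\w u)=\alf(\w w)$, then $\w{uvw}\sim\w{uw}$.
\item[(ii)] For non-empty words, $\w u\sim\w v$ if and only if $\alf(\w u)=\alf(\w v)$, $\ell(\w u)\sim\ell(\w v)$ and $r(\w u)\sim r(\w v)$.
\end{itemize}
\end{lemma}

We use (i) without comment. It gives $\w{pq}\sim\w q$ if $\w p,\w q$ share a full prefix, $\w{pq}\sim\w p$ if they share a full suffix, and $\w p\sim\w q$ if they share both. Inspection of a single replacement of $\w v$ by $\w v^2$ shows that $\sim$ preserves the orders of first and of last occurrences. It also preserves the $\sim$-classes of the prefix before the first occurrence of a letter and of the suffix after its last occurrence.

\begin{proposition}[\cite{Biryukov,Fennemore,Gerhard70}]
\label{P: BFG}
Every proper subvariety of $\mathbf B$ is Cross. The variety $\mathbf B$ is neither small nor finitely generated.
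\end{proposition}

\subsection{Varieties of finite degree}

Put
\begin{gather*}
\mathbf N:=\var\{x^2y\approx x^2,\ xy\approx yx\},\qquad
\mathbf I_k:=\var\{x_1\cdots x_k\approx(x_1\cdots x_k)^2\},\\
P:=\langle a,e\mid e^2=e,\ ae=a,\ ea=0\rangle=\{a,e,0\},
\end{gather*}
and let $\overleftarrow P$ be the dual of $P$. A variety has \textit{finite degree} if its nilsemigroups are nilpotent of bounded class.

\begin{proposition}
\label{P: degree}
Let $\mathbf V$ be a variety.
\begin{itemize}
\item[(i)] \textup{(\cite[Theorem~2]{SS})} $\mathbf V$ has finite degree if and only if $\mathbf N\nsubseteq\mathbf V$.
\item[(ii)] \textup{(\cite{Tishchenko}; see \cite[Lemma~3.3]{Vernikov})} If $\mathbf V$ has finite degree and $P,\overleftarrow P\notin\mathbf V$, then there is $k$ such that $S^k$ is a union of groups for all $S\in\mathbf V$.
\end{itemize}
\end{proposition}

\subsection{The variety $\mathbf J$}
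\label{subsec: J}

Let $\mathbf J:=\var\{xy\approx xy^2\}$. In $\mathbf J$, band identities may be applied anywhere after the first letter of a word. Thus $\mathbf J$ is aperiodic and locally finite. It contains $P$ but not $\overleftarrow P$.

For $S\in\mathbf J$, let $\overline S$ be the quotient that identifies $a$ and $b$ whenever $sa=sb$ for all $s\in S$. Then $\overline S$ is a band. It satisfies $\w p\approx\w q$ if and only if $S$ satisfies $x\w p\approx x\w q$ with $x$ new. Note that $\w p\nsim\w q$ implies $x\w p\nsim x\w q$. Since a finite band does not generate $\mathbf B$, it follows that
\begin{equation}
\label{no B}
\mathbf B\nsubseteq\var S\quad\text{for every finite }S\in\mathbf J.
\end{equation}

\section{Certain Cross varieties}
\label{sec: Cross}

\subsection{The varieties satisfying $x_1\cdots x_k\approx(x_1\cdots x_k)^2$}

This subsection adapts the method of ladders, which Pol\'ak~\cite{Polak} devised for completely regular semigroups.

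Fix $k$ and let $\mathbf U\subseteq\mathbf I_k$. A word is \textit{long} if its length is at least $k$, and an identity is long if both its sides are. The long words represent a band in the free semigroup of $\mathbf U$. Its Green relations are
\begin{align*}
\w u\R\rho\w v&\iff\mathbf U\text{ satisfies }\w{uv}\approx\w v\text{ and }\w{vu}\approx\w u,\\
\w u\R\lambda\w v&\iff\mathbf U\text{ satisfies }\w{uv}\approx\w u\text{ and }\w{vu}\approx\w v.
\end{align*}
Both are preserved by substitutions, $\rho$ is preserved by left multiplication, and $\lambda$ by right multiplication. A long identity holds in $\mathbf U$ if and only if it belongs to $\rho\cap\lambda$.

\begin{lemma}
\label{L: absorb}
If $\w u$ is long and $\alf(\w v)\subseteq\alf(\w u)$, then $\w u\R\rho\w{uv}$.
\end{lemma}

\begin{proof}
Let $[\w e]$ denote the image of a long word $\w e$ in the greatest semilattice quotient of the band. If $\w{pq}$ is long, then $\w{pq}\approx(\w{pqp})(\w{qp})(\w{qpq})$, so $[\w{pq}]=[\w{qp}]$ by symmetry. Hence, for a letter $t$,
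\[
[\w et]=[\w e][t\w et]=[\w e][\w et^2]=[\w et^2].
\]
Iterating, we get $[\w et]=[\w et^k]=[\w e][t^k]$. So $[\w{uv}]$ is the product of $[\w u]$ and all $[t^k]$ with $t\in\alf(\w v)$. Taking $\w v=\w u$ shows that these factors do not change $[\w u]$. Thus $\w u$ and $\w{uv}$ lie in one rectangular band, and $\w u\R\rho\w u\cdot\w{uv}\approx\w{uv}$.
\end{proof}

\begin{lemma}
\label{L: degenerate}
Let $\w u\R\rho\w v$, and put $\w e:=x^k$.
\begin{itemize}
\item[(i)] If $\alf(\w u)\ne\alf(\w v)$, then $\w ea\w e\R\rho\w e$. This relation implies $\w{fw}\R\rho\w f$ for all long $\w f$ and all $\w w$.
\item[(ii)] If $\ini(\w u)\ne\ini(\w v)$, then $\w ea\w eb\R\rho\w eb\w ea$. This relation implies $\w{fw}\R\rho\w{fw}'$ whenever $\w f$ is long and $\alf(\w{fw})=\alf(\w{fw}')$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Substitute $\w ea\w e$ for a letter that occurs on one side only, and $\w e$ for all other letters. The resulting relation gives $\w{fw}\R\rho\w{fwf}\R\rho\w f$.

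(ii) If the alphabets differ, the first assertion follows from (i). Otherwise, let $a$ and $b$ be the letters of $\ini(\w u)$ and $\ini(\w v)$ at the first position where these words differ. Substitute $\w e$ for the earlier letters, $\w ea\w e$ for $a$, and $\w eb\w e$ for the rest, and apply Lemma~\ref{L: absorb}. The resulting relation gives $\w{fw}\R\rho\w{fwfw}'\R\rho\w{fw}'\w{fw}\R\rho\w{fw}'$.
\end{proof}

The trivial identities, together with the long identities $\w p\approx\w q$ such that $\w py\R\rho\w qy$ for a new letter $y$, form a fully invariant congruence. (For right multiplication by $\w b$, substitute $\w by$ for $y$.) Let $\mathbf U^\ell$ be the corresponding variety, and define $\mathbf U^r$ dually. Both operators are monotone. Both preserve the long identities of $\mathbf U$, so $\mathbf U^\ell,\mathbf U^r\subseteq\mathbf I_k$.

Let $\tau_0,\tau_1,\tau_2,\dots$ be the relation $\rho$ of $\mathbf U$, the relation $\lambda$ of $\mathbf U^\ell$, the relation $\rho$ of $\mathbf U^{\ell r}$, and so on. Let $\tau_i^\flat$ consist of the pairs in $\tau_i$ that involve at most $2k+1$ letters.

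\begin{lemma}
\label{L: ladder}
The sequence $(\tau_i^\flat)$ determines the sequence $(\tau_i)$.
\end{lemma}

\begin{proof}
Let $\mathbf U$ and $\mathbf W$ have the same sequence $(\tau_i^\flat)$. We show that each pair $(\w u,\w v)\in\tau_i(\mathbf U)$ lies in $\tau_i(\mathbf W)$. The proof is by induction on the number of letters, for all $i$ at once. We may assume that there are more than $2k+1$ letters and, by duality, that $i$ is even.

Suppose that $\alf(\w u)\ne\alf(\w v)$. By Lemma~\ref{L: degenerate}(i), for both varieties every long word is $\tau_i$-related to its prefix of length $k$. The prefixes of $\w u$ and $\w v$ involve at most $2k$ letters, so we are done.

Suppose that the alphabets agree but $\ini(\w u)\ne\ini(\w v)$. Let $\w f,\w g$ be the prefixes of $\w u,\w v$ of length $k$. By Lemma~\ref{L: degenerate}(ii), we have $\w u\R{\tau_i}\w{fgu}$ and $\w v\R{\tau_i}\w{gfu}$ for both varieties. Identifying all letters outside $\alf(\w{fg})$ with one letter $t$ and using that lemma again, we get $\w{fg}t\R{\tau_i}\w{gf}t$ for $\mathbf U$, and hence for $\mathbf W$. Now substitute $\w u$ for $t$.

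Finally, suppose that $\ini(\w u)=\ini(\w v)$, with last letter $y$. The words $\w p:=\ell(\w u)$ and $\w q:=\ell(\w v)$ are long, and $\w py\R{\tau_i}\w qy$ for $\mathbf U$. Hence $\w p\R{\tau_{i+1}}\w q$. Substituting a letter of $\w p$ for $y$ gives $\w p\R{\tau_i}\w q$ as well. By induction, these two relations hold for $\mathbf W$. There they yield $\w py\R{\tau_i}\w{pq}y$ and $\w{pq}y\R{\tau_i}\w qy$, respectively. Lemma~\ref{L: absorb} completes the proof.
\end{proof}

\begin{lemma}
\label{L: collapse}
Suppose that $\mathbf B\nsubseteq\mathbf U$. Then sufficiently many alternating applications of $\ell$ and $r$ turn $\mathbf U$ into a variety that satisfies every long identity whose sides have the same alphabet.
\end{lemma}

\begin{proof}
The variety $\mathbf U$ satisfies some $\w u\approx\w v$ with $\w u\nsim\w v$. We may take both sides to be products of $k$th powers of letters. Suppose that the two sides have the same orders of first and of last occurrences. By Lemma~\ref{L: GR}(ii) and symmetry, we may assume that $\ell(\w u)\nsim\ell(\w v)$. Then $\mathbf U^\ell$ satisfies $\ell(\w u)\approx\ell(\w v)$, an identity of the same kind in fewer letters.

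So, up to duality, we eventually reach an identity with $\ini(\w u)\ne\ini(\w v)$. By Lemma~\ref{L: degenerate}(ii), the next application of $\ell$ gives $\w p\approx\w{pq}$ for all long $\w p,\w q$ with the same alphabet. All such words are then $\lambda$-related, and the following application of $r$ makes them equal.
\end{proof}

\begin{proposition}
\label{P: I_k}
Every subvariety $\mathbf U$ of $\mathbf I_k$ is finitely based. If $\mathbf B\nsubseteq\mathbf U$, then $\mathbf U$ is Cross.
\end{proposition}

\begin{proof}
The band of long words is generated by the words of lengths $k,\dots,2k-1$, so $\mathbf I_k$ is locally finite. Hence there are finitely many possibilities for $\tau_i^\flat$. Since $\tau_i\subseteq\tau_{i+2}$, there is $d$ such that $\tau_i^\flat=\tau_{i+2}^\flat$ for all $i\ge d$, and likewise for the dual sequence. We claim that $\mathbf U$ equals $\mathbf W:=\mathbf U^{[2k+d+2]}$.

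Membership of a pair in $\tau_i$ is expressed by identities with $i$ additional letters. So $\tau_i^\flat(\mathbf W)=\tau_i^\flat(\mathbf U)$ for $i\le d+1$. For larger $i$ the same equality follows inductively from $\tau_{i-2}^\flat(\mathbf W)\subseteq\tau_i^\flat(\mathbf W)\subseteq\tau_i^\flat(\mathbf U)$. By Lemma~\ref{L: ladder} and its dual, $\mathbf U$ and $\mathbf W$ have the same long identities.

Let $\w u\approx\w v$ hold in $\mathbf U$, with $\w u$ not long. If $\w v$ is not long either, the identity has fewer than $2k$ letters. Otherwise, obtain $\w v'$ from $\w v$ by replacing the letters outside $\alf(\w u)$ with a letter of $\w u$. Then both $\w u\approx\w v'$ and $\w v'\approx\w v$ hold in $\mathbf W$. This proves the claim, so $\mathbf U$ is finitely based.

Now let $\mathbf B\nsubseteq\mathbf U$. Take $d$ such that $d$ applications suffice in Lemma~\ref{L: collapse}, whichever operator comes first. Let $\mathbf U'\subseteq\mathbf U$ and $i\ge d$. If the sides of every identity of $\mathbf U'$ have the same alphabet, then $\tau_i(\mathbf U')$ is equality of alphabets. Otherwise it relates all long words, because Lemma~\ref{L: degenerate}(i) gives $\w f\R\rho\w{fg}\R\rho\w{gf}\R\rho\w g$, and dually. So this $d$ serves for all $\mathbf U'$ in the claim, and Lemma~\ref{L: Cross} applies.
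\end{proof}

\subsection{Left theories}

In an identity $x\w px\cdots\approx x\w qx\cdots$ with $x\notin\alf(\w{pq})$, substituting $x\w b$ for $x$ multiplies $\w p$ and $\w q$ by $\w b$ on the left. There is no such operation on the right. This leads to the following notion.

\textit{Truncation} at a letter $y$ deletes everything after the first occurrence of $y$, and does nothing if $y$ is absent. A \textit{left theory} is an equivalence on $\mathscr X^\ast$ that contains $\sim$ and is preserved by left multiplications, substitutions and truncations. It has \textit{rank at most $n$} if it is generated, as a left theory, by pairs in at most $n$ letters.

\begin{lemma}
\label{L: rank 2}
A left theory $E$ that contains a pair $(\w p,\w q)$ with $\ini(\w p)\ne\ini(\w q)$ has rank at most $2$.
\end{lemma}

\begin{proof}
We may assume that the longest common prefix of $\ini(\w p)$ and $\ini(\w q)$ is followed in $\ini(\w p)$ by a letter $a$. Substitute $t$ for the letters of this prefix, $u$ for $a$, and $v$ for all other letters. Truncate at $u$ and at $v$, substitute $t$ for $v$, and multiply by $t$ on the left. We get $tu\R Et$. This pair relates every non-empty word to its first letter. So $E$ is generated by it and by pairs of words of length at most $1$.
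\end{proof}

A left theory $E$ and a word $\w f$ give rise to three relations:
\begin{align*}
\w p\R{E_1}\w q&\iff\w{cp}\R E\w{cq}\ \text{ for all }\w c,\\
\w p\R{E_2^{\w f}}\w q&\iff\w{pcf}\R{E_1}\w{qcf}\ \text{ for all }\w c,\\
\w p\R{E_3^{\w f}}\w q&\iff\w{cp}\R{E_2^{\w f}}\w{cq}\ \text{ for all }\w c.
\end{align*}
Here $\w c$ ranges over the non-empty words that contain all letters of $\w{pq}$ and, in the last two lines, all letters of $\w f$.

\begin{lemma}
\label{L: cut}
The following cutting rules hold.
\begin{itemize}
\item[(i)] If $\w bg\w p\R E\w b'g\w q$ and $g\notin\alf(\w{pq})$, then $\w p\R{E_1}\w q$.
\item[(ii)] If $\w{pbf}\R{E_1}\w{qb}'\w f$, where $\w b$ and $\w b'$ begin and end with letters outside $\alf(\w{pqf})$, then $\w p\R{E_2^{\w f}}\w q$.
\item[(iii)] If $\w bg\w p\R{E_2^{\w f}}\w b'g\w q$ and $g\notin\alf(\w{pqf})$, then $\w p\R{E_3^{\w f}}\w q$.
\end{itemize}
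The relation $E_1$ is an equivalence that contains $E$ and is preserved by left multiplications and substitutions. For $i=2,3$, the relation $E_i^{\w f}$ is a congruence containing every congruence that lies in $E$. A substitution $\varphi$ maps $E_i^{\w f}$ into $E_i^{\varphi(\w f)}$. Finally, $E_i^{\w f}\subseteq E_i^{\w{bf}}$, with equality if $\alf(\w b)\subseteq\alf(\w f)$.
\end{lemma}

\begin{proof}
Treat the three relations in turn. To obtain the cutting rule, substitute $\w c$ for every letter outside $\alf(\w{pq})$ in (i), and for every letter outside $\alf(\w{pqf})$ in (ii) and (iii). In (i) and (iii), also multiply by $\w c$ on the left. Then use $\w{cvc}\sim\w c$ for $\alf(\w v)\subseteq\alf(\w c)$.

For transitivity and for substitutions, use the definition with a word $\w c$ that contains all relevant letters and begins and ends with a new letter, and then apply the cutting rule. The other assertions follow from the properties of the preceding relation, or by replacing $\w c$ with $\w{bc}$, $\w{cb}$ or $\w{cf}$.
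\end{proof}

Given $\w p,\w q,\w f$, take new letters $g,y,s$ and put $\w c_3:=\w{pqf}g$, $\w c_2:=y\w c_3y$ and $\w c_1:=\w c_2s$. Define the pair
\[
\langle\w p,\w q;\w f\rangle:=(\w c_1\w c_3\,\w p\,\w c_2\w f,\ \ \w c_1\w c_3\,\w q\,\w c_2\w f).
\]
Its two words share a full prefix. By Lemma~\ref{L: cut}, it belongs to $E$ if and only if $\w p\R{E_3^{\w f}}\w q$.

We call $E$ \textit{reduced} if it contains
\[
\kappa_1:=\langle a,z;az\rangle\quad\text{and}\quad\kappa_2:=\langle ztut,zut;z\rangle .
\]
A reduced theory satisfies
\begin{align}
a&\R{E_3^{\w f}}b&&\text{for all }a,b\in\alf(\w f),\label{R1}\\
z\w{vh}&\R{E_3^z}z\w h&&\text{whenever }\alf(\w v)\subseteq\alf(\w h).\label{R2}
\end{align}
Indeed, substituting $\w f$ for $z$ in $a\R{E_3^{az}}z$ relates each letter of $\w f$ to $\w f$. For~\eqref{R2}, substitute $\w v$ for $t$ and $\w h$ for $u$ in $ztut\R{E_3^z}zut$, and multiply by $\w h$ on the right.

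The \textit{derivative} $\partial E$ of a reduced theory $E$ is defined by
\[
\w p\R{\partial E}\w q\iff\w pz\w h\R{E_3^z}\w qz\w h,
\]
where $z\notin\alf(\w{pq})$ and $\alf(\w h)\supseteq\alf(\w{pq}z)$. The choice of $\w h$ is immaterial. To pass to another word $\w h'$, substitute $z$ for the letters outside $\alf(\w{pq}z)$, multiply by $\w h'$ and use~\eqref{R2}.

The derivative is again a left theory. For truncation at $y$, substitute $yz$ for $y$ and use~\eqref{R2}; the other conditions follow from Lemma~\ref{L: cut}. Moreover, $\partial E$ contains every congruence that lies in $E$. Put
\[
\pi(\w p,\w q):=\langle\w pz\w{pq}z,\ \w qz\w{pq}z;\ z\rangle\qquad(z\text{ new}).
\]
Then $(\w p,\w q)\in\partial E$ if and only if $\pi(\w p,\w q)\in E$.

The next proposition says that the derivative is the only source of unbounded rank in a reduced theory.

\begin{proposition}
\label{P: derivative}
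Let $\alpha$ be the set of identities of a proper subvariety $\mathbf A$ of $\mathbf B$. For every $n_1$ there is $n$ with the following property: if $E\supseteq\alpha$ is a reduced left theory and $\partial E$ has rank at most $n_1$, then $E$ has rank at most $n$.
\end{proposition}

\begin{proof}
By Proposition~\ref{P: BFG}, there is $n_0$ such that all subvarieties of $\mathbf A$ have bases in $n_0$ letters. Put $n:=\max(n_0,n_1,4)+4$, and let $D\subseteq E$ be the left theory generated by the pairs of $E$ in at most $n$ letters. Then $D$ is reduced and $\partial D=\partial E$. The relations $D_1$, $D_3^z$ agree with $E_1$, $E_3^z$ on pairs in at most three letters.

Each of the conditions
\begin{equation}
\label{three}
\w py\R E\w qy\ \ (y\text{ new}),\qquad\w p\R{E_2^1}\w q,\qquad\w p\R{E_3^z}\w q\ \ (z\text{ new})
\end{equation}
defines a fully invariant congruence on $\mathscr X^+$ containing $\alpha$. So, by the choice of $n_0$, each is equivalent to the same condition for $D$. We prove that $D=E$ in four steps.

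\medskip
\noindent\textsc{Step 1}: \textit{if $\w p,\w q$ share a full suffix and $\w p\R{E_3^z}\w q$, then $\w p\R{D_3^z}\w q$.}

If $z\notin\alf(\w p)$, use~\eqref{three}. Otherwise, let $\w p_0,\w q_0$ be the prefixes of $\w p,\w q$ before the first $z$. Then $\w p\sim\w p_0z\w p$, and $\w q\sim\w q_0z\w{qp}\R{D_3^z}\w q_0z\w p$ by~\eqref{R2}. Hence $(\w p_0,\w q_0)\in\partial E=\partial D$, and the assertion follows.

\medskip
\noindent\textsc{Step 2}: \textit{if $\w p,\w q$ share a full prefix, $\alf(\w f)\subseteq\alf(\w p)$ and $\w p\R{E_2^{\w f}}\w q$, then $\w p\R{D_2^{\w f}}\w q$.}

For $\w f=1$, use~\eqref{three}. Next let $\w f$ be a letter $z$. Let $K$ be the alphabet of the longest common suffix of $\w p$ and $\w q$. We argue by induction on $|\alf(\w p)\setminus K|$. If this number is zero, then $\w p\sim\w q$. Otherwise, let $\w m,\w m'$ be the longest suffixes of $\w p,\w q$ over $K$, and let $a,b$ be the letters preceding them. The words $\w m,\w m'$ share a full suffix. It is enough to find $\w v$ such that
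\[
K\subsetneq\alf(\w v)\subseteq\alf(\w p),\qquad\w p\R{D_2^z}\w{pv},\qquad\w q\R{D_2^z}\w{qv},
\]
since the induction hypothesis then applies to $(\w{pv},\w{qv})$.

Suppose that $a=b$. Then $a\w m\R{D_3^z}a\w m'$. For $a=z$ this follows from~\eqref{R2} and $\w m'\w m\sim\w m'$. For $a\ne z$ it follows from Lemma~\ref{L: cut}(iii) and Step~1. Thus $\w p\sim\w pa\w m\R{D_2^z}\w pa\w m'$ and $\w q\sim\w qa\w m'$, and we take $\w v:=a\w m'$.

Suppose that $a\ne b$. By symmetry, we may assume that $b\ne z$. In the pair $(\w p,\w q)$, identify the letters of $K\setminus\{z\}$ with one of them, and the letters outside $K\cup\{a,z\}$ with $b$. Cut both words at the last $b$. Lemma~\ref{L: cut}(iii) gives $\w v_1\R{E_3^z}\w v_2$, where $a\in\alf(\w v_1)\subseteq\alf(\w p)$ and $\alf(\w v_2)\subseteq K$. This pair has at most three letters, so it lies in $D_3^z$. Since $\w p\sim\w{pv}_2\w m$ and $\w q\sim\w{qv}_2\w m$, we may take $\w v:=\w v_1\w m$.

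Now let $\w f$ be any non-empty word, with last letter $z$. Let a bar denote replacement of all letters of $\w f$ by $z$. Then $\bar{\w p}\R{E_2^z}\bar{\w q}$. By the case just treated, this pair lies in $D_2^z\subseteq D_2^{\w f}$. Using~\eqref{R1}, we get
\[
\w p\sim\w{pp}\R{D_2^{\w f}}\w p\bar{\w p}\R{D_2^{\w f}}\w p\bar{\w q}\R{D_2^{\w f}}\w{pq}\sim\w q.
\]

\medskip
\noindent\textsc{Step 3}: \textit{if $\w p,\w q$ share a full suffix and $\w p\R{E_1}\w q$, then $\w p\R{D_1}\w q$.}

This time let $K$ be the alphabet of the longest common prefix, and again use induction on $|\alf(\w p)\setminus K|$. If $K\ne\alf(\w p)$, it is enough to find $\w v$ such that $K\subsetneq\alf(\w v)\subseteq\alf(\w p)$, $\w p\R{D_1}\w{vp}$ and $\w q\R{D_1}\w{vq}$. Let $\w m,\w m'$ be the longest prefixes of $\w p,\w q$ over $K$, and let $a,b$ be the letters following them. The words $\w p$ and $\w q$ have the same longest suffix $\w f$ over $K$, and in both it is preceded by the same letter $d\notin K$.

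Suppose that $a=b$. Lemma~\ref{L: cut}(ii) and Step~2 give $\w m\R{D_2^{\w f}}\w m'$. Write $\w p=\w p_0\w f$ and take $\w c:=a\w{pp}_0$ in the definition of $D_2^{\w f}$. We obtain $\w p\sim\w ma\w p\R{D_1}\w m'a\w p$. Since $\w q\sim\w m'a\w q$, we may take $\w v:=\w m'a$.

Suppose that $a\ne b$. By symmetry, we may assume that $d\ne a$. Identify the letters of $K$ with one of them, chosen to be the last letter of $\w f$ if $\w f\ne1$. Identify the letters outside $K\cup\{a\}$ with $b$. The resulting pair has at most three letters, so it lies in $D_1$. Let $\w v_1,\w v_2$ be the prefixes of its two words before the first $b$. Then $a\in\alf(\w v_1)$ and $\alf(\w v_2)\subseteq K$. In both words, the suffix after the last $b$ is empty or is a power of the common last letter of $\w p$ and $\w q$. Hence substituting $\w p$ for $b$ gives $\w v_1\w p\R{D_1}\w v_2\w p$, and substituting $\w q$ gives $\w v_1\w q\R{D_1}\w v_2\w q$. Since $\w{mv}_2\w p\sim\w p$ and $\w{mv}_2\w q\sim\w q$, we may take $\w v:=\w{mv}_1$.

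\medskip
\noindent\textsc{Step 4}: \textit{if $\w p\R E\w q$, then $\w p\R D\w q$.}

By Lemma~\ref{L: rank 2}, we may assume that $\ini(\w p)=\ini(\w q)\ne1$. Let $y$ be the last letter of this word, and write $\w p=\ell(\w p)y\w p_1$. Truncation at $y$ and~\eqref{three} give $\ell(\w p)y\R D\ell(\w q)y$. Substituting $y\w p_1$ for $y$, we get $\w p\R D\ell(\w q)y\w p_1$. So we may assume that $\w p$ and $\w q$ share a full prefix.

Now repeat the induction of Step~2 with $E,E_1$ in place of $E_2^z,E_3^z$, and with no distinguished letter $z$. If $a=b$, then Lemma~\ref{L: cut}(i) and Step~3 give $a\w m\R{D_1}a\w m'$. If $a\ne b$, then the identification of letters and Lemma~\ref{L: cut}(i) give $\w v_1\R{D_1}\w v_2$. In each case the same word $\w v$ as in Step~2 completes the induction.
\end{proof}

\subsection{The varieties $\mathbf J_m$}

For words $\w p,\w q$ with the same alphabet, let $[\w p,\w q]$ denote the identity
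\[
x\,\w p\,x\w px\approx x\,\w q\,x\w px\qquad(x\text{ new}).
\]
Let $\mathbf J_m$ be the subvariety of $\mathbf J$ defined by the identities $[\pi^j(\kappa_1)]$ and $[\pi^j(\kappa_2)]$ for $0\le j<m$.

\begin{proposition}
\label{P: J_m}
For every proper subvariety $\mathbf A$ of $\mathbf B$ there is $m$ such that each variety $\mathbf U\subseteq\mathbf J_m$ with $\mathbf U\cap\mathbf B\subseteq\mathbf A$ is Cross.
\end{proposition}

\begin{proof}
Let $\alpha$ be the set of identities of $\mathbf A$. We use the operators $\ell$ and $r$ with $k=1$. If $\mathbf A^\ell$ satisfies $\w p\approx\w q$ and $\alf(\w c)\supseteq\alf(\w{pq})$, then $\mathbf A$ satisfies $\w{pc}\approx\w{qc}$, because these words are both $\rho$- and $\lambda$-related. The same holds for any variety of bands, and dually. Four applications show that $\pi(\w p,\w q)\in\alpha$ whenever $\mathbf A^{r\ell r\ell}$ satisfies $\w p\approx\w q$. By iteration and Lemma~\ref{L: collapse}, there is $m$ with $\pi^m(ab,ba)\in\alpha$.

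Consider a left theory $E$ that contains $\alpha$ and all $\pi^j(\kappa_i)$ with $j<m$. The theories $E,\partial E,\dots,\partial^{m-1}E$ are reduced and contain $\alpha$, while $\partial^mE$ contains $(ab,ba)$. By Lemma~\ref{L: rank 2} and Proposition~\ref{P: derivative}, the ranks of all such $E$ are bounded by a single number $n_2$.

Let $\mathbf W$ be defined within $\mathbf J_m$ by the identities $x\w p\approx x\w q$, where $(\w p,\w q)\in\alpha$ and $x$ is new. By Subsection~\ref{subsec: J}, it contains every variety in the statement and does not contain $\mathbf B$. It suffices to show that $\mathbf W$ satisfies the hypothesis of Lemma~\ref{L: Cross}. The variety $\mathbf W\cap\mathbf I_2$ is Cross by Proposition~\ref{P: I_k}. Choose $n>\max(n_2,4)$ such that all subvarieties of $\mathbf A$ and of $\mathbf W\cap\mathbf I_2$ have bases in $n-1$ letters. Let $\mathbf U\subseteq\mathbf W$ with $\mathbf U\nsubseteq\mathbf I_2$. We show that every identity $\w w\approx\w w'$ of $\mathbf U$ holds in $\mathbf U':=\mathbf U^{[n]}$.

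Let $\beta$ consist of the pairs of non-empty words $\w p,\w q$ such that $\mathbf U$ satisfies $x\w p\approx x\w q$ with $x$ new. This is a fully invariant congruence containing $\alpha$ and all identities of $\mathbf U$. By the choice of $n$, every pair in $\beta$ can be applied in $\mathbf U'$ after any non-empty prefix.

If the first letter $x$ of a word $\w v$ is repeated, we call the prefix $x\w ax$ with $x\notin\alf(\w a)$ the \textit{head} of $\w v$. In this case $\mathbf J$ satisfies $\w v\approx x\w ax\w v$ and $\w v\approx\w v^2$.

Suppose that $\w w=x\w p$ with $x\notin\alf(\w p)$. Then $\w w'=x\w q$ with $x\notin\alf(\w q)$. Otherwise, substituting $y$ for the letters other than $x$ and multiplying by $y$ on the right would equate $xy$ with a word that has a head, and this gives $\mathbf U\subseteq\mathbf I_2$. If exactly one of $\w p,\w q$ were empty, then $\mathbf U$ would consist of bands. So $\w p=\w q=1$ or $(\w p,\w q)\in\beta$, and we are done. We may therefore assume that both $\w w$ and $\w w'$ have heads. There are two cases.

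\medskip
\noindent\textsc{Case 1}: whenever the sides of an identity of $\mathbf U$ have heads $x\w ax$ and $x'\w a'x'$, we have $x=x'$ and $\alf(\w a)=\alf(\w a')$.

Let $E$ be the set of pairs $(\w a,\w a')$ that arise in this way. For such a pair, $\mathbf U$ satisfies $x\w ax\w h\approx x\w a'x\w h$ for every $\w h$ with $\alf(\w h)=\alf(\w ax)$: substitute $x$ for the letters outside $\alf(\w h)$ and multiply by $\w h$. In particular, $E$ is an equivalence. It is a left theory, since substituting $x\w b$ for $x$ gives left multiplication by $\w b$, and substituting $yx$ for $y$ gives truncation at $y$. It contains $\alpha$ and the pairs $\pi^j(\kappa_i)$ with $j<m$, so its rank is at most $n_2$.

The variety $\mathbf U'$ also satisfies the hypothesis of this case. Its left theory contains all pairs of $E$ in at most $n_2$ letters, and so equals $E$. Let $x\w ax$ and $x\w a'x$ be the heads of $\w w$ and $\w w'$. Taking $\w h:=x\w ax$, we obtain in $\mathbf U'$
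\[
\w w\approx x\w ax\w w\approx x\w a'x\w w\approx x\w a'x\w w'\approx\w w'.
\]

\medskip
\noindent\textsc{Case 2}: some identity $\w u\approx\w u'$ of $\mathbf U$, with heads $x\w ax$ and $x'\w a'x'$, violates this condition.

We claim that, for each word $\w v$ with a head, $\mathbf U'$ satisfies $\w v\approx\w{pv}$ for some non-empty $\w p$ in at most two letters.

Suppose first that $\beta$ contains a pair of words with different values of $\ini$. Write $\w v=z\w v_1$, and let $t$ be the first letter of $\w v_1$. In the variety of bands defined by $\beta$, the words $\w v_1$ and $tzz\w v_1$ are $\lambda$-related, and they are $\rho$-related by Lemma~\ref{L: degenerate}(ii). Hence $\w v\approx ztz\w v$ holds in $\mathbf U'$.

Otherwise $\ini(\w u)=\ini(\w u')$. Then $x=x'$ and, say, $\alf(\w a')\subsetneq\alf(\w a)$. Substitute $t$ for the letters of $\w a'$, and $yx$ for every other letter except $x$. Put $\w e:=t$ if $\w a'\ne1$, and $\w e:=1$ otherwise. Up to repetitions of $t$, the images $\w u_1,\w u_1'$ of $\w u,\w u'$ have heads $x\w eyx$ and $x\w ex$. So $\mathbf U$ satisfies $\w u_1\approx x\w ex\w u_1$. Multiplying by $\w eyx$ on the right gives
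\[
x\w eyx\approx x\w ex\cdot x\w eyx,
\]
which holds in $\mathbf U'$. If $\w v$ has head $z\w bz$ with $\w b\ne1$, substitute $z$ for $x$, the first letter of $\w b$ for $t$, and $\w b$ for $y$. If $\w b=1$, take $\w p:=z^2$. The claim follows.

Thus $\mathbf U'$ satisfies $\w w\approx\w{pw}$ and $\w w'\approx\w p'\w w'\approx\w p'\w w$, where $\w{pp}'$ has at most four letters. It remains to derive $\w{pw}\approx\w p'\w w$ in $\mathbf U'$. We may assume that $\w w=\w w_0t\w w_1$, where $t$ is the first letter of $\w w$ outside $\alf(\w{pp}')$. Identifying all letters outside $\alf(\w{pp}')$ with $t$ gives an identity in at most five letters, which holds in $\mathbf U'$. Substituting $t\w w_1$ for $t$ in it gives $\w{pwv}\approx\w p'\w{wv}$ with $\alf(\w v)\subseteq\alf(\w w)$. Now multiply by $\w w$ on the right and use $\w{wvw}\sim\w w$.
\end{proof}

\section{Certain non-Cross varieties}
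\label{sec: non-Cross}

We now show that each $\mathbf J_m$ contains a finite semigroup whose variety has continuum many subvarieties. We separate identities by sets of words that are stable under deduction, as in~\cite{OSapir}.

\subsection{Sets of words preserved by $\mathbf J_m$}

A set $L\subseteq\mathscr X^\ast$ is \textit{closed} if it is a union of $\sim$-classes. An identity \textit{preserves} $L$ if no application of it turns a word in $L$ into a word outside $L$, or conversely. If some identities preserve $L$, then so do all their consequences. A pair $(\w p,\w q)$ \textit{respects} $L$ if
\[
\w b\varphi(\w p)\in L\iff\w b\varphi(\w q)\in L
\]
for all words $\w b$ and substitutions $\varphi$. For a letter $x$, let $L^x$ be the set of words with a head $x\w ax$ such that $\w a\in L$.

\begin{lemma}
\label{L: top}
Let $L$ be closed. Then $xy\approx xy^2$ preserves $L^x$. If $\w p,\w q$ share a full prefix and $(\w p,\w q)$ respects $L$, then $[\w p,\w q]$ preserves $L^x$.
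\end{lemma}

\begin{proof}
An application of $xy\approx xy^2$ changes neither the first letter of a word nor the $\sim$-class of the rest. This proves the first assertion.

The sides of $[\w p,\w q]$ share a full prefix and a full suffix, so they are $\sim$-related. Hence only applications at the very beginning of a word need attention. We may assume that the two words begin with $x\w b\varphi(\w p)x$ and $x\w b\varphi(\w q)x$. If $x$ occurs in $\w b\varphi(\w p)$, then the heads coincide, because $\w p,\w q$ share a full prefix. Otherwise the displayed prefixes are the heads, and the hypothesis applies.
\end{proof}

For distinct letters $s,y$, let $\w w(s,y)$ be the factor of $\w w$ strictly between the last $s$ and the next $y$. It is undefined if there is no such factor.

\begin{lemma}
\label{L: position}
Let $(\w w,\w w')$ be obtained from $\langle\w p,\w q;\w f\rangle$ by a substitution $\varphi$ and a left multiplication. Then $\w w$ and $\w w'$ have the same order of last occurrences. For any distinct letters $s,y$, one of the following holds:
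\begin{itemize}
\item[(a)] $\w w(s,y)$ and $\w w'(s,y)$ are equal or are both undefined;
\item[(b)] $\w w(s,y)=\w a_1\varphi(\w p)\w a_2$ and $\w w'(s,y)=\w a_1\varphi(\w q)\w a_2$ for some $\w a_1,\w a_2$, and the common suffix $\varphi(\w f)$ of $\w w,\w w'$ lies after the last $y$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\w w=\w b\varphi(\w c_3\w{pc}_2\w f)$ and $\w w'=\w b\varphi(\w c_3\w{qc}_2\w f)$, where $\alf(\w{pqf})\subseteq\alf(\w c_3)\subseteq\alf(\w c_2)$. This gives the first assertion. It also gives (a) if $s$ occurs in $\varphi(\w c_2)$. Otherwise the last $s$, if any, lies in $\w b$. If the next $y$ lies in $\w b\varphi(\w c_3)$, then (a) holds again. If it does not, then $y$ is absent from $\varphi(\w c_3)$, and so from $\varphi(\w{pqf})$. The next $y$, if it exists, then lies in $\varphi(\w c_2)$, and (b) holds.
\end{proof}

Fix distinct letters $s,y,g,z$. For a word $\w w$ that ends with $yz^i$ for some $i\ge1$, put
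\[
\delta(\w w):=\bigl(\w w(s,y)\bigr)(g,z)
\]
if this factor exists. In all other cases $\delta(\w w)$ is undefined. If $L$ is closed, then so is $\delta^{-1}L$. If $s,y,g,z$ are the four new letters used in forming $\pi(\w p,\w q)$, then $\delta$ maps the two words of $\pi(\w p,\w q)$ to $\w p$ and $\w q$.

\begin{lemma}
\label{L: delta}
Let $L$ be closed. Then $\kappa_1$ and $\kappa_2$ respect $\delta^{-1}L$. If $\w p,\w q$ share a full prefix and $(\w p,\w q)$ respects $L$, then $\pi(\w p,\w q)$ respects $\delta^{-1}L$.
\end{lemma}

\begin{proof}
Let $(\w w,\w w')$ be obtained from one of the three pairs as in Lemma~\ref{L: position}. We may assume that both words end with $y$ followed by a power of $z$, and that (b) holds. Then $\varphi(\w f)$ is a power of $z$.

For $\kappa_1$, the two words differ by replacing one power of $z$ with another, so $\w w\sim\w w'$.

For $\kappa_2$, the factors in (b) have the form $\w a_1z^i\w{vh}$ and $\w a_1z^i\w h$, where $i\ge1$ and $\alf(\w v)\subseteq\alf(\w h)$. If $g$ occurs in $\w h$, then $\delta$ is read off from $\w h$. Otherwise it is read off from $\w a_1z^i$. Either way it is the same for both words.

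For $\pi(\w p,\w q)$, the factors have the form $\w a_1\varphi(\w p)z\w h$ and $\w a_1\varphi(\w q)z\w h$, where $\w h$ contains all letters of $\varphi(\w{pq})$. If $g$ occurs in $\w h$, or does not occur in these factors, then $\delta$ is the same for both words. Otherwise, let $\w b$ be the part of $\w a_1$ after the last $g$. If $z$ occurs in $\w b\varphi(\w p)$, then $\delta(\w w)=\delta(\w w')$, because $\w p,\w q$ share a full prefix. If it does not, then $\delta(\w w)=\w b\varphi(\w p)$ and $\delta(\w w')=\w b\varphi(\w q)$, and the hypothesis applies.
\end{proof}

\subsection{An independent series of pairs}

For $n\ge2$, put
\begin{align*}
\w m_n&:=(u_{2n-1}u_{2n})\cdots(u_3u_4)(u_1u_2)\cdot b_nc\,b_{n-1}c\cdots b_1c,\\
\w f_n&:=(u_{2n-2}u_{2n-1})\cdots(u_2u_3)(b_1u_1)\cdot b_2\cdots b_n,\\
\sigma_n&:=\langle\w m_n\,dedc,\ \w m_n\,edc;\ \w f_n\rangle .
\end{align*}
The interlocking of the letters $u_i$ resembles the words used in~\cite{GV}. We use the same new letters $g,y,s$ in all $\sigma_n$, and write $u_0:=b_1$. Let $L_n$ be the set of words $\w w$ for which $\w v:=\w w(s,y)$ is defined and the following conditions hold:
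\begin{itemize}
\item[(L1)] $\w w$ ends with $b_n$, and neither $c$ nor $u_{2n}$ occurs after its last $y$;
\item[(L2)] for even $i$ with $0\le i<2n$, the letter $u_{i+1}$ occurs in $\w w$ after the last $u_i$;
\item[(L3)] for odd $i<2n$, the letter $u_{i+1}$ occurs in $\w v$ after the last $u_i$;
\item[(L4)] for $1\le i\le n$, the last $b_i$ in $\w v$ is immediately followed by $c$ and is not to the left of the last $b_n$;
\item[(L5)] only $c,d,e$ occur in $\w v$ after the last $b_1$;
\item[(L6)] the first letter other than $c$ after the last $b_1$ in $\w v$ is $d$.
\end{itemize}
All the last occurrences mentioned are required to exist. Each condition defines a closed set. The first word of $\sigma_n$ lies in $L_n$, while the second violates (L6).

\begin{lemma}
\label{L: sigma}
If $j\ne n$, then $\sigma_j$ respects $L_n$.
\end{lemma}

\begin{proof}
Let $(\w w,\w w')$ be obtained from $\sigma_j$ as in Lemma~\ref{L: position}, and suppose that exactly one of its words lies in $L_n$. Conditions (L1) and (L2) depend only on the order of last occurrences, so they hold for both words. Hence alternative (b) holds, and
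\[
\w w(s,y)=\w a_1\varphi(\w m_j)\varphi(d)\w h,\qquad\w w'(s,y)=\w a_1\varphi(\w m_j)\w h,
\]
where $\w h$ contains all letters of $\varphi(cd)$. Since $\w m_j$ ends with $c$, no last occurrence in these factors lies in the inserted $\varphi(d)$ or immediately before it. So both words satisfy (L3)--(L5), and they differ in (L6).

It follows that the last $b_1$ lies in $\w a_1\varphi(\w m_j)$ and is followed there only by letters $c$. By (L5), the words $\w h$ and $\varphi(cd)$ involve only $c,d,e$. By (L1), the word $\varphi(\w f_j)$ ends with $b_n$ and contains neither $c$ nor $u_{2n}$. Consequently, $\varphi(b_1)$ ends with $b_1$ and $\varphi(b_j)$ ends with $b_n$.

By (L4), the last occurrences of $b_1,\dots,b_n$ in $\w w(s,y)$ lie in the factor $\varphi(b_jc\cdots b_1c)$, and hence in its factors $\varphi(b_i)$. Each is followed by $c$, so each is the last letter of one of these $j$ factors. Therefore $n\le j$.

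Put $K_i:=\alf(\varphi(b_1\cdots b_ju_1\cdots u_i))$. We show by induction that $u_i\in K_i$ for $0\le i\le2n$. This holds for $i=0$. Suppose that it holds for some $i<2n$. If $i$ is even, then the form of $\w f_j$ shows that $\w w$ has a suffix with alphabet $K_{i+1}$. This suffix contains $u_i$, so it contains $u_{i+1}$ by (L2). If $i$ is odd, then the form of $\w m_j$ shows that $\w w(s,y)$ has a suffix whose alphabet lies between $K_{i+1}$ and $K_{i+1}\cup\{c,d,e\}$. So $u_{i+1}\in K_{i+1}$ by (L3).

If $j>n$, we get $u_{2n}\in K_{2n}\subseteq\alf(\varphi(\w f_j))$, which is impossible. Hence $j=n$, contrary to the hypothesis.
\end{proof}

\begin{proposition}
\label{P: continuum}
Let $S_m$ be the free semigroup of rank $4m+8$ in $\mathbf J_m$. Then $S_m$ is finite, and the ordered set of all subsets of a countably infinite set embeds into the subvariety lattice of $\var S_m$.
\end{proposition}

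\begin{proof}
The semigroup is finite because $\mathbf J$ is locally finite. In forming $\pi^m(\sigma_n)$, use the same four new letters at the $i$th step for all $n$, and let $\delta_i$ be the map $\delta$ associated with them. Take one more new letter $x$, and put
\[
\varepsilon_n:=[\pi^m(\sigma_n)],\qquad\widehat L:=(\delta_m^{-1}\cdots\delta_1^{-1}L)^x.
\]
By Lemmas~\ref{L: top} and~\ref{L: delta}, the identities of $\mathbf J_m$ preserve $\widehat L$ for every closed $L$. Together with Lemma~\ref{L: sigma}, these lemmas also show that $\varepsilon_j$ preserves $\widehat{L_n}$ for $j\ne n$. On the other hand, exactly one side of $\varepsilon_n$ lies in $\widehat{L_n}$.

Split (L1)--(L6) into separate conditions, one for each value of $i$. This writes $L_n$ as an intersection of closed sets $L$, each defined by a condition that names at most six letters. The set $\widehat{L_n}$ is the intersection of the corresponding sets $\widehat L$. The definition of each $\widehat L$ names at most $4m+7$ letters, and membership in $\widehat L$ is unchanged when all unnamed letters are identified with one of them. This identification turns an identity of $S_m$ into an identity of $\mathbf J_m$. Thus all identities of $S_m$ preserve $\widehat{L_n}$.

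For $I\subseteq\{2,3,\dots\}$, consider the subvariety of $\var S_m$ defined by the identities $\varepsilon_j$ with $j\notin I$. We have shown that it satisfies $\varepsilon_n$ if and only if $n\notin I$. This gives the required embedding.
\end{proof}

\section{Characterizing Cross varieties by forbidden subvarieties}
\label{sec: main}

\begin{theorem}
\label{T: two}
Let $\mathbf V$ be a variety of aperiodic semigroups that contains neither $P$ nor $\overleftarrow P$. The following are equivalent:
\begin{itemize}
\item[(a)] $\mathbf V$ is Cross;
\item[(b)] $\mathbf V$ is small;
\item[(c)] $\mathbf V$ contains neither $\mathbf B$ nor $\mathbf N$.
\end{itemize}
Moreover, $\mathbf V$ is finitely based whenever $\mathbf N\nsubseteq\mathbf V$.
\end{theorem}

\begin{proof}
The variety $\mathbf B$ is not small by Proposition~\ref{P: BFG}. Neither is $\mathbf N$, which has nilpotent subvarieties of every class. So (a) implies (b), and (b) implies (c). If $\mathbf N\nsubseteq\mathbf V$, then Proposition~\ref{P: degree} and aperiodicity give $\mathbf V\subseteq\mathbf I_k$ for some $k$. The remaining assertions follow from Proposition~\ref{P: I_k}.
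\end{proof}

Once $P$ is admitted, no finite list suffices.

\begin{theorem}
\label{T: main}
Let $\mathbf Z_1,\dots,\mathbf Z_t$ be non-Cross varieties of semigroups. There is a finite aperiodic semigroup $S$ satisfying $xy\approx xy^2$ such that $\var S$ contains none of $\mathbf Z_1,\dots,\mathbf Z_t$, has continuum many subvarieties, and satisfies neither chain condition on subvarieties.

Consequently, there are infinitely many almost Cross varieties of aperiodic semigroups, even among those satisfying $xy\approx xy^2$.
\end{theorem}

\begin{proof}
Let $\mathbf A$ be the join of those varieties $\mathbf Z_i\cap\mathbf B$ that differ from $\mathbf B$. By Proposition~\ref{P: BFG}, it is finitely generated, and hence is a proper subvariety of $\mathbf B$. Take $m$ from Proposition~\ref{P: J_m}, and let $S:=S_m$. The assertions about the subvariety lattice follow from Proposition~\ref{P: continuum}.

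Suppose that $\mathbf Z_i\subseteq\var S$. Then $\mathbf B\nsubseteq\mathbf Z_i$ by~\eqref{no B}, so $\mathbf Z_i\cap\mathbf B\subseteq\mathbf A$. Since $\mathbf Z_i\subseteq\mathbf J_m$, Proposition~\ref{P: J_m} shows that $\mathbf Z_i$ is Cross, a contradiction.

Finally, $\var S$ is not Cross, so it contains an almost Cross variety. This variety lies in $\mathbf J$ and differs from $\mathbf Z_1,\dots,\mathbf Z_t$. Hence no finite list contains all almost Cross subvarieties of $\mathbf J$.
\end{proof}

\begin{corollary}
Among the varieties generated by finite aperiodic semigroups, none of the following properties can be characterized by finitely many forbidden subvarieties:
\begin{itemize}
\item[(i)] being Cross;
\item[(ii)] being small;
\item[(iii)] the ascending chain condition on subvarieties;
\item[(iv)] the descending chain condition on subvarieties;
\item[(v)] having only finitely based subvarieties;
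\item[(vi)] having at most countably many subvarieties.
\end{itemize}
\end{corollary}

\begin{proof}
Suppose that a finite list characterizes one of these properties. We may discard the members that are not aperiodic. An aperiodic Cross variety is generated by a finite aperiodic semigroup and has all six properties, so it is not on the list. Theorem~\ref{T: main} now supplies a variety that is generated by a finite aperiodic semigroup, excludes the whole list, and has none of the properties.
\end{proof}

\end{document}
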